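\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Anomalous elasticity of crystalline membranes in high codimension}
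\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Nelson--Peliti Gibbs measure of a two-dimensional elastic sheet with $N$
transverse components. We determine its free energy up to and including the first correction
in $1/N$, with an error that is uniform in the volume. As a consequence we prove, in the
thermodynamic limit and for tensions $\sigma$ down to a negative power of $N$, that thermal
fluctuations stiffen the sheet against bending and soften it against stretching. The area
hidden in the undulations, averaged over a range of tensions, falls below its harmonic value
by $(8\pi N)^{-1}\log^2(1/\sigma)$ to leading order, and the Young modulus at small wave
vector $k$ is asymptotic to $\frac{8\pi}{3}\abs{k}^2$. The first formula confirms the value
$\eta=2/N$ predicted by David and Guitter for the leading term of the bending exponent. We do
not prove flatness at zero tension for fixed $N$.
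\end{abstract}

\maketitle

\section{Introduction}

Crystalline membranes are elastic sheets of fixed connectivity that fluctuate in a space of
higher dimension. They serve as models for graphene and for the skeleton of red blood cells.
A nearly flat sheet in $\R^{2+N}$ is described by an in-plane displacement $u$ and by
transverse displacements $h^1,\dots,h^N$. Its energy is formally
\begin{equation}\label{E:FvK}
\frac12\int\Big(\sum_{a=1}^N\abs{\Delta h^a}^2+2\mu_0\abs{\varepsilon}^2
+\lambda_0(\tr\varepsilon)^2\Big),\qquad
\varepsilon=\operatorname{sym}\nabla u+\frac12\sum_{a=1}^N\nabla h^a\otimes\nabla h^a,
\end{equation}
where $\mu_0$ and $\lambda_0$ are the Lam\'e constants. The quadratic term in the strain
$\varepsilon$ is dictated by rotation invariance, and it makes the energy non-convex.

A basic observable is the mean square slope, which measures the area hidden in the
undulations. In the harmonic approximation it diverges like $\log(1/\sigma)$ as the tension
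$\sigma$ tends to zero, so that the sheet would have no orientational order. Nelson and Peliti
\cite{NP87} argued that the coupling of bending to stretching changes this conclusion. In the
theory that grew out of their work \cite{AL88,AGL89,GDLP89}, the bending rigidity at wave vector
$k$ grows like $\abs{k}^{-\eta}$ and the Young modulus decays like $\abs{k}^{2-2\eta}$. This
behaviour is known as \emph{anomalous elasticity}. The sheet is flat if $\eta>0$.

The sign of $\eta$ is a question about a strongly coupled theory. In two dimensions the
standard small parameter is $1/N$, and the leading order $N=\infty$ is exactly marginal. David
and Guitter \cite{DG88} computed the next order and found
\begin{equation}\label{E:DG}
\eta=\frac2N+O(N^{-2}).
\end{equation}
The self-consistent screening approximation of Le Doussal and Radzihovsky \cite{LDR92}
extrapolates this formula to $\eta\approx0.82$ at $N=1$; see \cite{LDR18,Mou26} for reviews.
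The derivation of \eqref{E:DG} is a formal saddle point expansion of an oscillatory integral
whose dimension is proportional to the volume. To our knowledge it has not been justified, and
there has been no proof that the stiffening occurs in any range of parameters in which the
non-linearity dominates.

Rigorous results on massless anharmonic fields are most complete for uniformly convex gradient
interactions \cite{FS97,NS97}. Non-convex interactions have been treated by renormalisation
near a stable affine state \cite{ABKM} and, for special potentials, by comparison with mixtures
of convex models \cite{BS11,BCS26}. For crystals that stay in their own plane, orientational
order follows from geometric rigidity \cite{HMR14}. These methods do not reach \eqref{E:FvK}
at small tension. There the non-linearity grows with the length scale, and a sheet can be bent
without being stretched.

The closest earlier work concerns the large $N$ limit of $O(N)$ spin systems. Kac and Thompson
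\cite{KT71} identified the leading order with the spherical model, and Kupiainen \cite{Kup80}
proved that the $1/N$ expansion is asymptotic above the spherical critical temperature; see
also \cite{SSZZ22} for the continuum linear sigma model. Kupiainen's proof uses a mass gap,
a random walk representation and reflection positivity. The slope field of a membrane is
massless at every tension, its effective interaction is non-local, and neither of the two
positivity tools is available.

Our goal is to establish the first correction in $1/N$ with the thermodynamic limit taken
first, and to extract from it the two effects predicted by Nelson and Peliti, with their
universal constants. We obtain them for $N^{-1/24}\le\sigma\le\sigma_0$. As $N$ grows, this
range extends arbitrarily far into the regime in which perturbation theory in the elastic
constants fails. It does not include the limit $\sigma\to0$ at fixed $N$. In particular, we do
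not prove the existence of the flat phase, which remains open.

\section{Setting and results}\label{S:2}

We work with the usual effective model for the transverse displacements, in units in which
the temperature, the bending rigidity and the ultraviolet cut-off equal one. A coupling
constant $Y\in(0,\infty)$ is fixed throughout. The letters $c$ and $C$, and the constants
implied by $O(\cdot)$, denote positive numbers that depend only on $Y$.

\subsection{The Gibbs measure}

Let $L\ge2\pi$ and $\T=(\R/L\Z)^2$. We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the
inner product and norm of $L^2(\T)$, and we set
\[
\Gamma_r=\big\{k\in\tfrac{2\pi}{L}\Z^2:0<\abs{k}\le r\big\}.
\]
The squares of side $2\pi/L$ centred at the points of $\Gamma_2$ have disjoint interiors and
lie in the disc of radius $2+\sqrt2$. Hence
\begin{equation}\label{E:count}
\abs{\Gamma_1}\le\abs{\Gamma_2}\le L^2.
\end{equation}
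Let $\Hcal$ and $\Scal$ be the spaces of real trigonometric polynomials on $\T$ with
frequencies in $\Gamma_1$ and $\Gamma_2$ respectively. For
$f=\sum_kf_k\ex^{ik\cdot x}\in\Scal$ we put $\norm{f}_A=\sum_k\abs{f_k}$.

The part of the strain that the in-plane displacement cannot relax is governed by the
linearised Gaussian curvature. For $h\in\Hcal$ and $\boldsymbol h=(h^1,\dots,h^N)\in\Hcal^N$
we define
\begin{equation}\label{E:s}
s(h)=2(-\Delta)^{-1}\det D^2h\in\Scal,\qquad
S(\boldsymbol h)=\frac1{\sqrt N}\sum_{a=1}^Ns(h^a).
\end{equation}
Given a tension $\sigma\in(0,1]$ and $f\in\Scal$, the \emph{Nelson--Peliti Hamiltonian} is
\begin{equation}\label{E:H}
H_{\sigma,f}(\boldsymbol h)=\frac12\sum_{a=1}^N\big(\norm{\Delta h^a}^2
+\sigma\norm{\nabla h^a}^2\big)+\frac Y2\norm{S(\boldsymbol h)+f}^2 .
\end{equation}
For $f=0$ this is what remains of \eqref{E:FvK}, under an isotropic tension $\sigma$ and with
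Young modulus $4Y/N$, after the Gaussian integration over $u$; see \cite{LDR18}. The field $f$
represents a prescribed defect of the reference metric. The Gibbs measure is the probability
measure on $\Hcal^N$ with Lebesgue density proportional to $\ex^{-H_{\sigma,f}}$, and the
\emph{free energy} is
\[
F_{N,L}(\sigma,f)=-\frac1{L^2}\log\int_{\Hcal^N}\ex^{-H_{\sigma,f}(\boldsymbol h)}\,
\dd\boldsymbol h .
\]
We write $F^0_L(\sigma)$ for the free energy of a single harmonic component, that is, for
$N=1$ and without the last term of \eqref{E:H}.

\subsection{Hidden area and effective Young modulus}

The \emph{hidden area} per component is
\begin{equation}\label{E:m}
m_{N,L}(\sigma)=\frac1{NL^2}\,\E_{\sigma}\Big[\sum_{a=1}^N\norm{\nabla h^a}^2\Big]
=\frac2N\,\partial_\sigma F_{N,L}(\sigma,0),
\end{equation}
where $\E_\sigma$ refers to the Gibbs measure with $f=0$. Its harmonic counterpart is
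\[
m^0_L(\sigma)=2\,\partial_\sigma F^0_L(\sigma)=\frac1{L^2}\sum_{p\in\Gamma_1}
\frac1{\abs{p}^2+\sigma}\ \xrightarrow[L\to\infty]{}\ \frac1{4\pi}\log\Big(1+\frac1\sigma\Big).
\]
For $k\in\Gamma_2$, the \emph{effective Young modulus} is the cost of a plane wave defect,
\begin{equation}\label{E:Yeff}
Y_{N,L}(\sigma,k)=4\big(F_{N,L}(\sigma,\cos(k\cdot x))-F_{N,L}(\sigma,0)\big).
\end{equation}
With this normalisation a sheet that is held flat has modulus $Y$.

The first correction to the harmonic theory is expressed in terms of the \emph{bubble}. Let
$e_k$ be a unit vector orthogonal to $k$, and set
\begin{equation}\label{E:bubble}
G(p)=\frac{\one_{0<\abs{p}\le1}}{\abs{p}^4+\sigma\abs{p}^2},\qquad
\Pi_L(k)=\frac2{L^2}\sum_{p\in\Gamma_1}(e_k\cdot p)^4\,G(p)\,G(k-p).
\end{equation}
We regard $\Pi_L$ and $K_L=(Y^{-1}+\Pi_L)^{-1}$ as Fourier multipliers on $\Scal$, and we
define
\begin{equation}\label{E:Phi}
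\Phi_L(\sigma,f)=\frac1{2L^2}\Big(\sum_{k\in\Gamma_2}\log\big(1+Y\Pi_L(k)\big)
+\ip{f}{K_Lf}\Big).
\end{equation}

\subsection{Main results}

Our first result identifies the term of order one in the free energy. The essential point is
that its error does not depend on $L$.

\begin{theorem}[First correction to the free energy]\label{T:free}
There are constants $c,C>0$ for which the following holds. Suppose that $N\ge1$ and
$\sigma\in(0,1]$ satisfy $N^{-1/4}\sigma^{-5}\le c$. Then, for every $L\ge2\pi$ and every
$f\in\Scal$ with $\norm{f}_A\le1$,
\begin{equation}\label{E:free}
\big|F_{N,L}(\sigma,f)-NF^0_L(\sigma)-\Phi_L(\sigma,f)\big|\le CN^{-1/4}\sigma^{-5}.
\end{equation}
\end{theorem}

The next two results give the consequences at small tension. Their leading terms do not
depend on $Y$.

\begin{theorem}[Stiffening against bending]\label{T:stiff}
There are constants $\sigma_0,C>0$ such that, whenever $N^{-1/24}\le\sigma\le\sigma_0$,
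\begin{equation}\label{E:stiff}
\limsup_{L\to\infty}\bigg|\frac N\sigma\int_\sigma^{2\sigma}
\big(m^0_L(\tau)-m_{N,L}(\tau)\big)\,\dd\tau-\frac1{8\pi}\log^2\frac1\sigma\bigg|
\le C\log\frac1\sigma .
\end{equation}
\end{theorem}

\begin{theorem}[Softening against stretching]\label{T:soft}
There are constants $\sigma_0,C>0$ for which the following holds. Let
$N^{-1/24}\le\sigma\le\sigma_0$ and $2\sqrt\sigma\le\abs{k}\le\frac12$, and let
$k_L\in\Gamma_2$ converge to $k$ as $L\to\infty$. Then
\begin{equation}\label{E:soft}
\limsup_{L\to\infty}\Big|Y_{N,L}(\sigma,k_L)-\frac{8\pi}3\abs{k}^2\Big|
\le C\Big(\abs{k}^4+\sigma\log\frac{\abs{k}^2}\sigma\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{R:main}\leavevmode
\begin{enumerate}[(a)]
\item To compare Theorem \ref{T:stiff} with \eqref{E:DG}, note that a bending rigidity
$\abs{p}^{-\eta}$ would produce the hidden area
\[
\int_{\abs{p}\le1}\frac1{\abs{p}^{2-\eta}+\sigma}\,\frac{\dd p}{(2\pi)^2}.
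\]
The derivative of this expression in $\eta$ at zero is
$-\frac1{16\pi}\log^2\frac1\sigma+O(\log\frac1\sigma)$. Thus \eqref{E:stiff} is the prediction
of anomalous elasticity with $\eta=2/N$, to first order in $1/N$. This is the sense in which we
confirm \eqref{E:DG}. We do not show that an exponent $\eta$ exists for fixed $N$.

\item The average over $[\sigma,2\sigma]$ appears because we control the free energy and not
its derivative. The left side of \eqref{E:stiff} involves exactly the work needed to double
the tension. We do not exclude small first-order transitions within this range.

\item Theorem \ref{T:soft} is the predicted law $\abs{k}^{2-2\eta}$ at leading order. Its error
is small compared with $\abs{k}^2$ when $\sqrt\sigma\ll\abs{k}\ll1$. The exponents $1/4$, $5$
and $1/24$ have not been optimised.
\end{enumerate}
\end{remark}

\section{Key ideas}\label{S:3}

Let $\mu$ be the Gaussian law of one harmonic component. Then
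\begin{equation}\label{E:Z}
F_{N,L}(\sigma,f)-NF^0_L(\sigma)=-\frac1{L^2}\log\Zcal,\qquad
\Zcal=\int_{\Hcal^N}\ex^{-\frac Y2\norm{S+f}^2}\,\dd\mu^{\otimes N}.
\end{equation}
Under $\mu^{\otimes N}$ the field $S$ is a normalised sum of $N$ independent centred fields
with covariance $\Pi_L$. If $S$ were Gaussian, then $\Zcal$ would equal
$\exp(-L^2\Phi_L(\sigma,f))$. For fixed $L$ the limit $N\to\infty$ is therefore given by the
central limit theorem. In our order of limits, $S$ takes values in a space whose dimension is
much larger than $N$, and $\Zcal$ is exponentially small in that dimension. Regions in which
the Gaussian approximation fails occur with positive density, and their effect is not
localised. We avoid any analysis of these regions by proving two variational bounds.

For the lower bound on the free energy we use the Hubbard--Stratonovich transformation, which
is also the starting point of \cite{DG88}. After a shift to the saddle point we take absolute
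values. This leaves a positive integral over an auxiliary field $\lambda$, with action
$\frac N4\tr\log(1+4A_\lambda^2/N)$ for a matrix $A_\lambda$ that is linear in $\lambda$. The
action lies \emph{below} its quadratic approximation, which is the wrong direction, and it is
not convex. We linearise it at a Gaussian field $\lambda_*$ that is coupled to $\lambda$. The
quadratic loss in the linearisation is exactly compensated through Talagrand's transport
inequality \cite{Tal96}. The remaining error involves fourth moments of $\lambda_*$, but only
second moments of $\lambda$.

For the upper bound we need a trial measure under which $S$ fluctuates less than under
$\mu^{\otimes N}$. We sample the components one after another and let each of them compensate
a part of the strain produced by its predecessors. This is a discrete version, with the
component index as time, of the stochastic control representation of free energies
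\cite{BD98,Leh13}. We use the control that is optimal for Gaussian increments. It is a
martingale, so its fourth moment is easily bounded, and it can be truncated at small cost.

The logarithms in Theorem \ref{T:stiff} then come from the explicit function $\Phi_L$. The
calculation is the one known in the physics literature \cite{DG88,LDR18}, to which we add error
bounds.

Section \ref{S:4} collects estimates for Gaussian measures. The two bounds on the free energy
are proved in sections \ref{S:5} and \ref{S:6}. Section \ref{S:7} treats the bubble at small
wave vectors, and section \ref{S:8} completes the proofs. One integral is evaluated in the
appendix.

\section{Estimates for the Gaussian reference measure}\label{S:4}

In sections \ref{S:4} to \ref{S:6} we fix $N$, $L$, $\sigma$ and $f$ as in Theorem
\ref{T:free} and write $\Pi=\Pi_L$ and $K=K_L$. We use the abbreviations
\begin{equation}\label{E:params}
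\varrho=N^{-1/4}\sigma^{-5},\qquad\delta=N^{-1/4}\sigma^{-1},\qquad R=\tfrac12N^{1/4}.
\end{equation}
We take the constant $c$ in the theorem so small that $\delta\le\frac12$ and $R\ge Y$. The
relative entropy of $\nu$ with respect to $\nu'$ is denoted by $\Ent(\nu\,|\,\nu')$.

\subsection{Quadratic forms}

We equip $\Hcal$ with the inner product
$(h,h')=\ip{\Delta h}{\Delta h'}+\sigma\ip{\nabla h}{\nabla h'}$, so that $\mu$ is the standard
Gaussian measure on $\Hcal$. A bounded measurable field $M$ of symmetric $2\times2$ matrices
on $\T$ defines a symmetric operator $B(M)$ on $\Hcal$ through
\[
(h,B(M)h)=\int_\T\nabla h\cdot M\nabla h .
\]
We write $\abs{M(x)}$ for the Frobenius norm, $\norm{B}_r$ for the Schatten norms and
$\norm{B}_\infty$ for the operator norm.

\begin{lemma}\label{L:schatten}
For $r\in\{2,4,\infty\}$ we have $\norm{B(M)}_r\le\sigma^{-1}\norm{M}_{L^r(\T)}$.
\end{lemma}

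\begin{proof}
Let $(v_j)$ be an orthonormal basis of eigenvectors of $B(M)$, with eigenvalues $(\beta_j)$.
Then $\abs{\beta_j}\le\int\abs{M}\abs{\nabla v_j}^2$ and
$\int\abs{\nabla v_j}^2\le\sigma^{-1}$, which settles the case $r=\infty$. For finite $r$,
H\"older's inequality gives
$\abs{\beta_j}^r\le\sigma^{1-r}\int\abs{M}^r\abs{\nabla v_j}^2$. We sum over $j$ and use
\[
\sum_j\abs{\nabla v_j(x)}^2=\int\abs{\nabla h(x)}^2\,\mu(\dd h)=m_L^0(\sigma)\le\sigma^{-1},
\]
where the last step follows from \eqref{E:count}.
\end{proof}

To $\lambda=\sum_k\lambda_k\ex^{ik\cdot x}\in\Scal$ we associate
\[
M_\lambda(x)=\sum_{k\in\Gamma_2}\lambda_k\,(e_k\otimes e_k)\,\ex^{ik\cdot x},\qquad
B_\lambda=B(M_\lambda).
\]
By Parseval's identity, the Cauchy--Schwarz inequality and \eqref{E:count},
\begin{equation}\label{E:Mlambda}
\norm{M_\lambda}_{L^2}=\norm{\lambda},\qquad
\abs{M_\lambda(x)}\le\norm{\lambda}_A\le\norm{\lambda}.
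\end{equation}
The identity
\[
\partial_2^2(\partial_1h)^2+\partial_1^2(\partial_2h)^2
-2\partial_1\partial_2(\partial_1h\,\partial_2h)=-2\det D^2h
\]
shows that the $k$-th Fourier coefficient of $s(h)$ is that of
$e_k\cdot(\nabla h\otimes\nabla h)e_k$. In other words,
$\ip{\lambda}{s(h)}=(h,B_\lambda h)$. Since $\Gamma_2$ does not contain the origin, $s(h)$ is
centred under $\mu$. Wick's rule and the relation $e_k\cdot(k-p)=-e_k\cdot p$ identify its
covariance with \eqref{E:bubble}. We thus have
\begin{equation}\label{E:wick}
\tr B_\lambda=0,\qquad2\tr(B_\lambda B_{\lambda'})=\ip{\lambda}{\Pi\lambda'}.
\end{equation}
Lemma \ref{L:schatten} now implies $0\le\Pi\le2\sigma^{-2}$. Together with $K\le Y$ and
$\norm{f}\le L$, this gives
\begin{equation}\label{E:crude}
\ip{f}{Kf}\le YL^2,\qquad0\le\Phi_L(\sigma,f)\le C\sigma^{-1}.
\end{equation}

\subsection{Tilted measures}

Suppose that $\norm{M}_{L^\infty}\le R$. Then $D=2N^{-1/2}B(M)$ satisfies
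$\norm{D}_\infty\le\delta$. Let $\mu^M$ be the probability measure with density proportional
to $\exp(-N^{-1/2}(h,B(M)h))$ with respect to $\mu$. It is the centred Gaussian measure with
covariance
\[
\Sigma=(1+D)^{-1},\qquad(1+\delta)^{-1}\le\Sigma\le(1-\delta)^{-1}.
\]

\begin{lemma}\label{L:tilt}
Let $\norm{M}_{L^\infty}\le R$ and $\lambda\in\Scal$, and let $X=\ip{\lambda}{s(h)}$, where $h$
has law $\mu^M$. Then
\begin{enumerate}[\rm(1)]
\item $\Ent(\mu^M\,|\,\mu)\le(1-\delta)^{-2}N^{-1}\norm{B(M)}_2^2$;
\item $\big|\sqrt N\,\E X+2\tr(B_\lambda B(M))\big|
\le4\delta\norm{B_\lambda}_2\norm{B(M)}_2$;
\item $(1+\delta)^{-2}\ip{\lambda}{\Pi\lambda}\le\operatorname{Var}X
\le(1-\delta)^{-2}\ip{\lambda}{\Pi\lambda}$; and
\item $\E(X-\E X)^4\le15(\operatorname{Var}X)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relative entropy equals $\frac12\tr\phi(D)$ with $\phi(t)=(1+t)^{-1}-1+\log(1+t)$. Since
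$\phi(0)=0$ and $\phi'(t)=t(1+t)^{-2}$, we have $\phi(t)\le\frac12(1-\delta)^{-2}t^2$ for
$\abs{t}\le\delta$. This proves (1). For (2), we insert $\Sigma=1-D+D^2\Sigma$ into
$\E X=\tr(B_\lambda\Sigma)$ and use $\tr B_\lambda=0$ and $\norm{D\Sigma}_\infty\le2\delta$.

Finally, $X$ has the law of $\sum_j\alpha_jz_j^2$, where the $z_j$ are independent standard
normal variables and the $\alpha_j$ are the eigenvalues of
$\Sigma^{1/2}B_\lambda\Sigma^{1/2}$. Its variance is $2\sum_j\alpha_j^2$, so (3) follows from
\eqref{E:wick} and the bounds on $\Sigma$. Its fourth cumulant is
$48\sum_j\alpha_j^4\le12(\operatorname{Var}X)^2$, which gives (4).
\end{proof}

\section{Lower bound on the free energy}\label{S:5}

This section is devoted to the following half of Theorem \ref{T:free}.

\begin{prop}\label{P:lower}
If $c$ is small enough, then $-\log\Zcal\ge L^2\big(\Phi_L(\sigma,f)-C\varrho\big)$.
\end{prop}

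\subsection{Reduction to a positive integral}

Let $\lambda_0=Kf$. Since $\norm{\lambda_0}_A\le Y\le R$, the measure
$\widetilde\mu=\mu^{M_{\lambda_0}}$ is defined. Let $D$ and $\Sigma$ be the corresponding
operators. For $\lambda\in\Scal$ we set
\begin{equation}\label{E:U}
A_\lambda=\Sigma^{1/2}B_\lambda\Sigma^{1/2},\qquad
U(\lambda)=\frac N4\tr\log\Big(1+\frac4NA_\lambda^2\Big).
\end{equation}
Let $\gamma$ be the centred Gaussian measure on $\Scal$ with covariance $Y$ times the identity.

\begin{lemma}\label{L:HS}
We have
\[
-\log\Zcal\ge\frac12\ip{f}{Kf}-\delta YL^2-\log\int_\Scal\ex^{-U}\,\dd\gamma .
\]
\end{lemma}

\begin{proof}
We start from the identity
\[
\frac Y2\norm{S+f}^2=\frac Y2\Big\lVert S+f-\frac{\lambda_0}Y\Big\rVert^2+\ip{\lambda_0}{S}
+\ip{\lambda_0}{f}-\frac{\norm{\lambda_0}^2}{2Y}.
\]
The factor $\ex^{-\ip{\lambda_0}{S}}$ turns $\mu^{\otimes N}$ into
$\det(1+D)^{-N/2}\,\widetilde\mu^{\otimes N}$. Now $\tr D=0$, and
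$t-\log(1+t)\le\frac12(1+2\delta)t^2$ for $\abs{t}\le\delta$. Therefore
\[
-\frac N2\log\det(1+D)\le\frac N4(1+2\delta)\tr D^2
=\Big(\frac12+\delta\Big)\ip{\lambda_0}{\Pi\lambda_0}.
\]
By the definition of $K$,
\[
\ip{\lambda_0}{f}-\frac{\norm{\lambda_0}^2}{2Y}-\frac12\ip{\lambda_0}{\Pi\lambda_0}
=\frac12\ip{f}{Kf},\qquad\ip{\lambda_0}{\Pi\lambda_0}\le\ip{f}{Kf}\le YL^2 .
\]
It remains to bound the $\widetilde\mu^{\otimes N}$-expectation of
$\ex^{-\frac Y2\norm{S+f-\lambda_0/Y}^2}$. We write
$\ex^{-\frac Y2\norm{v}^2}=\int\ex^{i\ip{\lambda}{v}}\gamma(\dd\lambda)$, integrate over the
$N$ independent components first and take absolute values. The claim follows from
\[
\Big|\int\ex^{iN^{-1/2}\ip{\lambda}{s(h)}}\,\widetilde\mu(\dd h)\Big|^N
=\det\Big(1+\frac4NA_\lambda^2\Big)^{-N/4}=\ex^{-U(\lambda)}.\qedhere
\]
\end{proof}

\subsection{Comparison with the quadratic action}

We need one matrix inequality and one classical result.

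\begin{lemma}\label{L:matrix}
For real symmetric matrices $A$ and $A_*$ of the same size and $\epsilon>0$,
\[
\epsilon^{-2}\tr\log(1+\epsilon^2A^2)\ge\norm{A}_2^2-\norm{A-A_*}_2^2
-2\sqrt\epsilon\,\norm{A}_2^{3/2}\norm{A_*}_4 .
\]
\end{lemma}

\begin{proof}
Let $\psi(t)=\operatorname{sgn}(t)\sqrt{\log(1+t^2)}$. Then
$\abs{t-\psi(t)}\le\abs{t}^{3/2}$. For $\abs{t}\ge1$ this holds because $\psi(t)$ lies between
$0$ and $t$. For $\abs{t}\le1$ it follows from $t^2-\psi(t)^2\le t^4/2$. Put
$P=\epsilon^{-1}\psi(\epsilon A)$. The left side of the asserted inequality is
\[
\norm{P}_2^2\ge2\tr(PA_*)-\norm{A_*}_2^2
=\norm{A}_2^2-\norm{A-A_*}_2^2-2\tr\big((A-P)A_*\big).
\]
By the scalar bound, $\norm{A-P}_{4/3}\le\sqrt\epsilon\,\norm{A}_2^{3/2}$. H\"older's
inequality for Schatten norms completes the proof.
\end{proof}

\begin{theorem}[Talagrand \cite{Tal96}]\label{T:Tal}
Let $\nu_*$ be the centred Gaussian measure with covariance $Q^{-1}$ on a finite-dimensional
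Euclidean space, where $Q$ is positive definite. For every probability measure $\nu$ with
$\Ent(\nu\,|\,\nu_*)<\infty$ there is a coupling $(X,X_*)$ of $\nu$ and $\nu_*$ such that
\[
\tfrac12\,\E\ip{X-X_*}{Q(X-X_*)}\le\Ent(\nu\,|\,\nu_*).
\]
\end{theorem}

The result is usually stated for $Q=1$, and the general case follows by a linear change of
variables.

\begin{proof}[Proof of Proposition \ref{P:lower}]
Define a symmetric operator $\widetilde\Pi$ on $\Scal$ by
$\ip{\lambda}{\widetilde\Pi\lambda}=2\norm{A_\lambda}_2^2$. Let $\nu$ and $\nu_*$ be the
probability measures whose densities with respect to $\gamma$ are proportional to
$\ex^{-U(\lambda)}$ and $\ex^{-\norm{A_\lambda}_2^2}$. Then $\nu_*$ is Gaussian with covariance
$(Y^{-1}+\widetilde\Pi)^{-1}$, and its normalising constant is
$\det(1+Y\widetilde\Pi)^{-1/2}$. The density of $\nu$ is bounded, so all integrals below are
finite. Writing out the relative entropy, we obtain
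\begin{equation}\label{E:entid}
-\log\int\ex^{-U}\dd\gamma=\frac12\log\det(1+Y\widetilde\Pi)+\Ent(\nu\,|\,\nu_*)
+\int\big(U(\lambda)-\norm{A_\lambda}_2^2\big)\,\nu(\dd\lambda).
\end{equation}
Let $(\lambda,\lambda_*)$ be the coupling provided by Theorem \ref{T:Tal}, and put
$\Theta=\E\norm{\lambda-\lambda_*}^2$. Then
\[
\Ent(\nu\,|\,\nu_*)\ge\frac\Theta{2Y}+\E\norm{A_\lambda-A_{\lambda_*}}_2^2 .
\]
We apply Lemma \ref{L:matrix} with $\epsilon=2N^{-1/2}$ to the last term of \eqref{E:entid}.
The two terms $\E\norm{A_\lambda-A_{\lambda_*}}_2^2$ cancel, and H\"older's inequality gives
\begin{multline}\label{E:lower1}
-\log\int\ex^{-U}\dd\gamma\ge\frac12\log\det(1+Y\widetilde\Pi)+\frac\Theta{2Y}\\
-3N^{-1/4}\big(\E\norm{A_\lambda}_2^2\big)^{3/4}\big(\E\norm{A_{\lambda_*}}_4^4\big)^{1/4}.
\end{multline}

The covariance of $\lambda_*$ is at most $Y$. By \eqref{E:count}, this implies
$\E\norm{\lambda_*}^2\le YL^2$ and $\E\abs{M_{\lambda_*}(x)}^2\le Y$ for every $x$. As
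$M_{\lambda_*}(x)$ is a centred Gaussian vector, we also have
$\E\abs{M_{\lambda_*}(x)}^4\le3Y^2$. Lemma \ref{L:schatten} and $\Sigma\le2$ then yield
\[
\E\norm{A_\lambda}_2^2\le8\sigma^{-2}(YL^2+\Theta),\qquad
\E\norm{A_{\lambda_*}}_4^4\le48\,Y^2\sigma^{-4}L^2 .
\]
Hence the subtracted term in \eqref{E:lower1} is at most
$CN^{-1/4}\sigma^{-5/2}(L^2+\Theta)\le C\varrho\,(L^2+\Theta)$. If $c$ is small enough, the
part proportional to $\Theta$ is absorbed by $\Theta/(2Y)$.

Finally, $\widetilde\Pi\ge(1+\delta)^{-2}\Pi$ by Lemma \ref{L:tilt}(3). The concavity of the
logarithm and \eqref{E:crude} give
\[
\frac12\log\det(1+Y\widetilde\Pi)\ge(1+\delta)^{-2}L^2\Phi_L(\sigma,0)
\ge L^2\big(\Phi_L(\sigma,0)-C\varrho\big).
\]
The proposition now follows from Lemma \ref{L:HS}.
\end{proof}

\section{Upper bound on the free energy}\label{S:6}

We turn to the other half of Theorem \ref{T:free}.

\begin{prop}\label{P:upper}
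If $c$ is small enough, then $-\log\Zcal\le L^2\big(\Phi_L(\sigma,f)+C\varrho\big)$.
\end{prop}

\subsection{The trial measure}

For $j=0,\dots,N$ we define
\[
t_j=1-\frac jN,\qquad K_j=(Y^{-1}+t_j\Pi)^{-1},
\]
so that $K_0=K$. As before, $\lambda_0=Kf$. We construct a law $\P$ on $\Hcal^N$ recursively.
Let $\Fcal_a$ be the $\sigma$-algebra generated by $h^1,\dots,h^a$, and set
\begin{align}
\xi_j&=N^{-1/2}\big(s(h^j)-\E[s(h^j)\,|\,\Fcal_{j-1}]\big),\notag\\
\lambda_a&=\lambda_0+\sum_{j=1}^{a-1}K_j\xi_j,\qquad
M_a(x)=M_{\lambda_a}(x)\,\one_{\abs{M_{\lambda_a}(x)}\le R}.\label{E:control}
\end{align}
The field $M_a$ is $\Fcal_{a-1}$-measurable. We let the conditional law of $h^a$ given
$\Fcal_{a-1}$ be $\mu^{M_a}$. In this section $\E$ denotes expectation with respect to $\P$.

\begin{lemma}\label{L:moments}
For $a=1,\dots,N$ we have
\begin{equation}\label{E:moments}
\delta^2\,\E\norm{\lambda_a}^2+\E\norm{M_{\lambda_a}-M_a}_{L^2}^2
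\le C\sigma^{-4}N^{-1/2}L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\T$ and an entry of the matrix $M_\lambda(x)$. By \eqref{E:Mlambda}, this entry equals
$\ip{v}{\lambda}$ for some $v\in\Scal$ with $\norm{v}\le1$. The variables
$d_j=\ip{K_jv}{\xi_j}$ are martingale differences. Since $K_j\le Y$ and $\Pi\le2\sigma^{-2}$,
parts (3) and (4) of Lemma \ref{L:tilt} give $\E d_j^4\le C\sigma^{-4}N^{-2}$. Burkholder's
inequality \cite{Bur73} states that $\E(\sum_jd_j)^4$ is at most a universal constant times
$\E(\sum_jd_j^2)^2$, and the latter is at most $N\sum_j\E d_j^4$. Together with
$\abs{M_{\lambda_0}}\le Y$, this shows that
\[
\E\abs{M_{\lambda_a}(x)}^4\le C\sigma^{-4}.
\]
Consequently $\E\norm{\lambda_a}^2=\E\norm{M_{\lambda_a}}_{L^2}^2\le C\sigma^{-2}L^2$ and
$\E\norm{M_{\lambda_a}-M_a}_{L^2}^2\le CR^{-2}\sigma^{-4}L^2$. We conclude by inserting
\eqref{E:params}.
\end{proof}

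The next statement shows that the truncation and the non-linear part of the response have
little effect on the total strain.

\begin{lemma}\label{L:decomp}
We have $S+f=X+r$, where
\[
X=\frac1Y\Big(\lambda_0+\sum_{j=1}^NK_j\xi_j\Big)\quad\text{and}\quad
\E\norm{r}^2\le C\sigma^{-8}N^{-1/2}L^2 .
\]
\end{lemma}

\begin{proof}
Put $r_a=\sqrt N\,\E[s(h^a)\,|\,\Fcal_{a-1}]+\Pi\lambda_a$ and $r=N^{-1}\sum_ar_a$. Since
$N^{-1}\sum_{a=1}^N\lambda_a=\lambda_0+\sum_{j=1}^Nt_jK_j\xi_j$, we obtain
\[
S+f=(1-\Pi K_0)f+\sum_{j=1}^N(1-t_j\Pi K_j)\xi_j+r .
\]
This is the asserted decomposition, because $1-t_j\Pi K_j=K_j/Y$. For $\lambda\in\Scal$,
Lemma \ref{L:tilt}(2) and \eqref{E:wick} give
\[
\abs{\ip{\lambda}{r_a}}\le\norm{B_\lambda}_2\big(4\delta\norm{B(M_a)}_2
+2\norm{B(M_{\lambda_a}-M_a)}_2\big).
\]
By Lemma \ref{L:schatten}, it follows that
$\norm{r_a}\le\sigma^{-2}\big(4\delta\norm{\lambda_a}+2\norm{M_{\lambda_a}-M_a}_{L^2}\big)$.
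The bound on $r$ is now a consequence of Lemma \ref{L:moments}.
\end{proof}

\subsection{The cost of the trial measure}

\begin{proof}[Proof of Proposition \ref{P:upper}]
Jensen's inequality, the chain rule for relative entropy and Lemma \ref{L:tilt}(1) yield
\begin{align}
-\log\Zcal&\le\frac Y2\,\E\norm{S+f}^2+\Ent(\P\,|\,\mu^{\otimes N})\notag\\
&\le(1-\delta)^{-2}\Big(\frac Y2\,\E\norm{X+r}^2
+\frac1N\sum_{a=1}^N\E\norm{B(M_a)}_2^2\Big).\label{E:gibbs}
\end{align}
By the triangle inequality, the expression in brackets is at most $(\sqrt Q+\sqrt{Q'})^2$,
where
\begin{align*}
Q&=\frac Y2\,\E\norm{X}^2+\frac1N\sum_{a=1}^N\E\norm{B_{\lambda_a}}_2^2,\\
Q'&=\frac Y2\,\E\norm{r}^2+\frac1N\sum_{a=1}^N\E\norm{B(M_{\lambda_a}-M_a)}_2^2 .
\end{align*}
Lemmas \ref{L:schatten}, \ref{L:moments} and \ref{L:decomp} show that
$Q'\le C\sigma^{-8}N^{-1/2}L^2$.

To evaluate $Q$, we use \eqref{E:wick} and the orthogonality of martingale differences. These
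give
\begin{align*}
Q&=\frac12\ip{\lambda_0}{(Y^{-1}+\Pi)\lambda_0}
+\frac12\sum_{j=1}^N\E\ip{K_j\xi_j}{(Y^{-1}+t_j\Pi)K_j\xi_j}\\
&=\frac12\ip{f}{Kf}+\frac12\sum_{j=1}^N\E\ip{\xi_j}{K_j\xi_j}.
\end{align*}
By Lemma \ref{L:tilt}(3), the conditional covariance of $\xi_j$ is at most
$(1-\delta)^{-2}N^{-1}\Pi$. Hence
$\E\ip{\xi_j}{K_j\xi_j}\le(1-\delta)^{-2}N^{-1}\tr(K_j\Pi)$. For $y\ge0$ the function
$t\mapsto y/(1+ty)$ is non-increasing, so that
\[
\frac1N\sum_{j=1}^N\frac y{1+t_jy}\le\int_0^1\frac y{1+ty}\,\dd t+\frac yN
=\log(1+y)+\frac yN .
\]
We apply this with $y=Y\Pi(k)\le2Y\sigma^{-2}$ and sum over $k\in\Gamma_2$. In view of
\eqref{E:crude}, the result is
\[
Q\le(1-\delta)^{-2}L^2\Big(\Phi_L(\sigma,f)+\frac Y{\sigma^2N}\Big)
\le L^2\big(\Phi_L(\sigma,f)+C\varrho\big).
\]
In particular $Q\le C\sigma^{-1}L^2$. Each of $\sqrt{QQ'}$, $Q'$ and $\delta Q$ is therefore at
most $C\varrho L^2$, and the proposition follows from \eqref{E:gibbs}.
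\end{proof}

\section{The bubble at small wave vectors}\label{S:7}

\subsection{Infinite volume limit}

For $0<\abs{k}\le2$ and $p\in\R^2$ we write $q=k-p$ and
\[
a=\frac{(e_k\cdot p)^2}{\abs{p}^2},\qquad a'=\frac{(e_k\cdot p)^2}{\abs{q}^2},\qquad
g(p)=\frac1{\abs{p}^2+\sigma}.
\]
Since $e_k\cdot q=-e_k\cdot p$, both $a$ and $a'$ lie in $[0,1]$. With
$\Omega_k=\{p:\abs{p}\le1,\ \abs{q}\le1\}$ we define
\begin{gather*}
\Pi_\infty(k)=2\int_{\Omega_k}aa'\,g(p)g(q)\,\frac{\dd p}{(2\pi)^2},\qquad
K_\infty(k)=\frac1{Y^{-1}+\Pi_\infty(k)},\\
\Phi(\sigma)=\frac12\int_{\abs{k}\le2}\log\big(1+Y\Pi_\infty(k)\big)\,\frac{\dd k}{(2\pi)^2}.
\end{gather*}
The sum in \eqref{E:bubble} is a Riemann sum for $\Pi_\infty$. Its summand is bounded by
$\sigma^{-2}$ and is continuous in $(k,p)$ except where $k$, $p$ or $q$ vanishes or $p$ or $q$
has length one. Dominated convergence therefore shows that, for fixed $\sigma$,
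\begin{equation}\label{E:limit}
\Pi_L(k_L)\to\Pi_\infty(k)\ \text{ whenever }k_L\to k\ne0,\qquad
\Phi_L(\sigma,0)\to\Phi(\sigma).
\end{equation}
We may differentiate under the integral signs. Using the symmetry between $p$ and $q$, we find
\begin{equation}\label{E:J}
-\Phi'(\sigma)=\frac12\int_{\abs{k}\le2}K_\infty(k)J(k)\,\frac{\dd k}{(2\pi)^2},\qquad
J(k)=4\int_{\Omega_k}aa'\,g(p)^2g(q)\,\frac{\dd p}{(2\pi)^2}.
\end{equation}

\subsection{Asymptotics}

In the following we assume $\sigma\le\frac1{16}$ and write $\kappa=\abs{k}$,
$\ell=\log(\kappa^2/\sigma)$ and $\Lambda=\log(1/\sigma)$.

\begin{lemma}\label{L:bubble}
If $2\sqrt\sigma\le\kappa\le\frac12$, then
\begin{equation}\label{E:KJ}
K_\infty(k)=\frac{8\pi}3\kappa^2+O(\kappa^4+\sigma\ell),\qquad
J(k)=\frac3{8\pi\kappa^4}\big(\ell+O(1)\big).
\end{equation}
If $\frac12\le\kappa\le2$, then $J(k)\le C\Lambda$.
\end{lemma}

\begin{proof}
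Let $2\sqrt\sigma\le\kappa\le\frac12$, so that $\ell>1$. We compare $\Pi_\infty$ with
\begin{equation}\label{E:Pi0}
\Pi^\circ(k)=2\int_{\R^2}\frac{aa'}{\abs{p}^2\abs{q}^2}\,\frac{\dd p}{(2\pi)^2}
=\frac3{8\pi\kappa^2},
\end{equation}
which is evaluated in Appendix \ref{A:A}. Outside $\Omega_k$ we have $\abs{p}\ge\frac12$ and
$\abs{q}\ge\abs{p}/2$, so this region contributes $O(1)$ to \eqref{E:Pi0}. Moreover,
\[
0\le1-\abs{p}^2\abs{q}^2g(p)g(q)\le\sigma g(p)+\sigma g(q).
\]
By symmetry it suffices to integrate $\sigma g(p)\,aa'\abs{p}^{-2}\abs{q}^{-2}$. On
$\{\abs{p}\le\kappa/2\}$ we use $aa'\abs{p}^{-2}\abs{q}^{-2}\le\abs{q}^{-4}\le16\kappa^{-4}$
and obtain $O(\sigma\ell\kappa^{-4})$. On the complement we use
$\sigma g(p)\le4\sigma\kappa^{-2}$ and \eqref{E:Pi0}, and obtain $O(\sigma\kappa^{-4})$. Thus
\[
Y^{-1}+\Pi_\infty(k)=\Pi^\circ(k)+O\big(1+\sigma\ell\kappa^{-4}\big).
\]
The disc of radius $\kappa/8$ around $(k+\kappa e_k)/2$ lies in $\Omega_k$. On this disc
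$a,a'\ge9/64$ and $g(p),g(q)\ge1/(2\kappa^2)$, whence $\Pi_\infty(k)\ge c\kappa^{-2}$. Taking
reciprocals proves the first formula in \eqref{E:KJ}.

For $J$ we split the integral into three regions. On $\{\abs{p}\le\kappa/2\}$, which is
contained in $\Omega_k$, we have
\[
aa'g(p)^2g(q)=a^2\abs{p}^2g(p)^2\,\frac{g(q)}{\abs{q}^2},\qquad
\frac{g(q)}{\abs{q}^2}=\kappa^{-4}\Big(1+O\Big(\frac{\abs{p}}\kappa
+\frac\sigma{\kappa^2}\Big)\Big).
\]
The angular mean of $a^2$ is $3/8$. The contribution of this region to $J$ is therefore
\[
\frac4{\kappa^4}\cdot\frac38\cdot\frac1{4\pi}\int_0^{\kappa^2/4}\frac{t\,\dd t}{(t+\sigma)^2}
+O(\kappa^{-4})=\frac3{8\pi\kappa^4}\big(\ell+O(1)\big).
\]
On $\{\abs{q}\le\kappa/2\}$ we have $a\,g(q)\le\abs{p}^{-2}$ and $\abs{p}\ge\kappa/2$, so the
integrand is $O(\kappa^{-6})$ on a set of area $O(\kappa^2)$. On the remaining region
$\abs{p}\ge\kappa/2$ and $\abs{q}\ge\abs{p}/3$, so the integrand is $O(\abs{p}^{-6})$. Both
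regions contribute $O(\kappa^{-4})$, which proves the second formula. For
$\frac12\le\kappa\le2$ the same decomposition provides an upper bound, and this gives the last
claim.
\end{proof}

\begin{prop}\label{P:log}
For $\sigma\le\frac1{16}$ we have $-\Phi'(\sigma)=\frac1{16\pi}\Lambda^2+O(\Lambda)$.
\end{prop}

\begin{proof}
Since $g\le\sigma^{-1}$, we have $J\le2\sigma^{-1}\Pi_\infty$ and hence
$K_\infty J\le2\sigma^{-1}$. The disc $\{\kappa\le2\sqrt\sigma\}$ thus contributes $O(1)$ to
\eqref{E:J}. By Lemma \ref{L:bubble} and $K_\infty\le Y$, the region $\{\kappa\ge\frac12\}$
contributes $O(\Lambda)$. In the remaining annulus we insert \eqref{E:KJ} and substitute
$t=\kappa^2$. This gives
\[
\frac1{8\pi}\int_{4\sigma}^{1/4}\Big(\log\frac t\sigma+O(1)\Big)
\Big(1+O\Big(t+\frac\sigma t\log\frac t\sigma\Big)\Big)\frac{\dd t}t
=\frac{\Lambda^2}{16\pi}+O(\Lambda).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{S:8}

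\begin{proof}[Proof of Theorem \ref{T:free}]
The claim follows from \eqref{E:Z} and Propositions \ref{P:lower} and \ref{P:upper}.
\end{proof}

For the other two theorems we choose $\sigma_0=\min\{c,\frac1{32}\}$, where $c$ is the constant
of Theorem \ref{T:free}. If $N^{-1/24}\le\sigma\le\sigma_0$, then
$N^{-1/4}\sigma^{-5}\le\sigma\le c$. Theorem \ref{T:free} therefore applies at the tensions
$\sigma$ and $2\sigma$, with an error of at most $C\sigma$.

\begin{proof}[Proof of Theorem \ref{T:stiff}]
By \eqref{E:m}, the function $N(m^0_L-m_{N,L})$ is the derivative of
$-2\big(F_{N,L}(\cdot,0)-NF^0_L\big)$. Hence
\[
\frac N\sigma\int_\sigma^{2\sigma}\big(m^0_L(\tau)-m_{N,L}(\tau)\big)\,\dd\tau
=-\frac2\sigma\big(\Phi_L(2\sigma,0)-\Phi_L(\sigma,0)\big)+O(1),
\]
uniformly in $L$. By \eqref{E:limit} and Proposition \ref{P:log}, the first term on the right
converges to
\[
-\frac2\sigma\int_\sigma^{2\sigma}\Phi'(\tau)\,\dd\tau
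=\frac1{8\pi}\log^2\frac1\sigma+O\Big(\log\frac1\sigma\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:soft}]
The function $f=\cos(k_L\cdot x)$ satisfies $\norm{f}_A=1$ and
$\ip{f}{K_Lf}=\frac12L^2K_L(k_L)$. We apply Theorem \ref{T:free} to $f$ and to $0$ and
subtract. By \eqref{E:Yeff} and \eqref{E:Phi}, this gives
\[
\big|Y_{N,L}(\sigma,k_L)-K_L(k_L)\big|\le C\sigma .
\]
By \eqref{E:limit}, $K_L(k_L)$ converges to $K_\infty(k)$. The claim follows from the first
formula in \eqref{E:KJ}, because $\log(\abs{k}^2/\sigma)>1$.
\end{proof}

\appendix

\section{Evaluation of the massless bubble}\label{A:A}

We verify \eqref{E:Pi0}. The two half-planes bounded by the line $\R k$ contribute equally. In
one of them we parametrise $p$ by the angles $\alpha$ at $0$ and $\beta$ at $k$ of the triangle
with vertices $0$, $k$ and $p$. These range over $\alpha,\beta>0$ with $\alpha+\beta<\pi$, and
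we have $a=\sin^2\alpha$ and $a'=\sin^2\beta$. The gradients of $\alpha$ and $\beta$ have
lengths $1/\abs{p}$ and $1/\abs{q}$ and are orthogonal to $p$ and $q$ respectively. Together
with the law of sines, this gives
\[
\dd\alpha\,\dd\beta=\frac{\sin(\alpha+\beta)}{\abs{p}\abs{q}}\,\dd p,\qquad
\abs{p}\abs{q}=\kappa^2\,\frac{\sin\alpha\sin\beta}{\sin^2(\alpha+\beta)} .
\]
Writing $\theta=\alpha+\beta$, we conclude that
\begin{align*}
\int_{\R^2}\frac{aa'}{\abs{p}^2\abs{q}^2}\,\dd p
&=\frac2{\kappa^2}\int_0^\pi\sin\theta\int_0^\theta\sin\alpha\,\sin(\theta-\alpha)\,
\dd\alpha\,\dd\theta\\
&=\frac1{\kappa^2}\int_0^\pi\sin\theta\,(\sin\theta-\theta\cos\theta)\,\dd\theta
=\frac{3\pi}{4\kappa^2}.
\end{align*}
Multiplication by $2/(2\pi)^2$ yields \eqref{E:Pi0}.

\end{document}
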